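\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[left=3cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{ithm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand\Sp{\operatorname{Sp}_{2n}}
\newcommand\Ep{\operatorname{Ep}_{2n}}
\newcommand\form[2]{\langle #1,#2\rangle}
\let\eps\varepsilon
\renewcommand\le\leqslant
\renewcommand\ge\geqslant

\begin{document}

\title[Subring subgroups of symplectic groups]
{Subring subgroups of symplectic groups in characteristic 2: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subseteq A$ be commutative rings with $2=0$, and let $n\ge3$.
A.~Bak and A.~Stepanov proved that the subgroups between $\Ep(K)$ and $\Sp(A)$
fall into sandwiches, one for each form ring $(R,\Lambda)$ with
$K\subseteq\Lambda\subseteq R\subseteq A$. Their proof depends on the normality of
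the elementary unitary group and on the nilpotency of nonstable unitary $K_1$.

We give a short proof that needs neither result and uses only the formulas for
symplectic transvections. The main point is that a suitable product of four
conjugates of an arbitrary transvection is a product of three commuting
elementary root elements.
\end{abstract}

\maketitle

\section*{Introduction}

All rings below are commutative with $1$, and subrings contain $1$.
We fix an integer $n\ge3$, a ring $A$ in which $2=0$, and a subring $K$ of $A$.
Our subject is the lattice of subgroups of the symplectic group $\Sp(A)$ that
contain the elementary group $\Ep(K)$.

For Chevalley groups over an algebraic field extension the corresponding lattice was described by
Ya.\,N.\,Nuzhin~\cite{Nuzhin,Nuzhin13}. A.\,Stepanov~\cite{StepStandard} treated
arbitrary ring extensions for doubly laced root systems when $2$ is invertible.
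There every intermediate subgroup is caught between the elementary group over a subring
and the normalizer of that group.

When $2=0$, long and short roots need separate parameters. A \emph{form ring}
$(R,\Lambda)$, in the sense of A.\,Bak~\cite{BakBook}, is in our setting a ring $R$ with
an additive subgroup $\Lambda$ such that $\xi^2\Lambda\subseteq\Lambda$ for
every $\xi\in R$. The short root elements with parameters in $R$ and the long root
elements with parameters in $\Lambda$ generate a group $\Ep(R,\Lambda)$, and
$\Ep(K)=\Ep(K,K)$. For $R\subseteq A$ we write $N_A(R,\Lambda)$ for the normalizer of
$\Ep(R,\Lambda)$ in $\Sp(A)$. The purpose of this article is to reprove the main theorem of
Bak and Stepanov~\cite{BakStep}.

\begin{ithm}\label{MAIN}
Suppose that $n\ge3$ and that $K\subseteq A$ are commutative rings with $2=0$.
For every group $H$ with $\Ep(K)\le H\le\Sp(A)$, exactly one form ring $(R,\Lambda)$
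satisfies $K\subseteq\Lambda\subseteq R\subseteq A$ and
$$
\Ep(R,\Lambda)\le H\le N_A(R,\Lambda).
$$
\end{ithm}

The proof in~\cite{BakStep} first determines the structure of the group
$N_A(R,\Lambda)/\Ep(R,\Lambda)$. This requires the Bak symplectic group
$\Sp(R,\Lambda)$, the normality theorem of Bak and Vavilov~\cite{BakVavNormal},
the computation of $K_1$ for semilocal form rings, R.\,Hazrat's nilpotency
theorem~\cite{HazDim}, and a reduction to finitely generated rings. The outcome is
Lemma~4.6 of~\cite{BakStep}: an element that conjugates $\Ep(R,\Lambda)$ into
$N_A(R,\Lambda)$ belongs to $N_A(R,\Lambda)$. Nuzhin and Stepanov~\cite{NuzhStep}
later passed to type $B_n$ and to other weight lattices, taking Theorem~\ref{MAIN}
as their starting point. We know of no other proof of it.

Here all of this structure theory is replaced by one identity,
formula~\eqref{four} below. It shows that a subgroup which is normalized by $\Ep(K)$ and
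contains the transvection along a vector $w$ also contains the short root elements with
parameters $w_i^2$ and $w_iw_j$, $j\ne\pm i$. Applied to a conjugate of $\Ep(R,\Lambda)$,
this gives in a few lines the only case of the quoted lemma that is needed
(Corollary~\ref{transporter}). Applied to $H$, it takes care of the parabolic subgroup
(Section~\ref{parabolic}). No result is quoted in the proofs. The structure of the
quotient above, which is the subject of Theorem~2 of~\cite{BakStep}, is neither used
nor reproved.

Several ideas are borrowed. The final argument, which passes from long root elements
to short root elements and then to all of $H$, follows~\cite{StepStandard} and~\cite{BakStep}.
Formula~\eqref{small} is the vector form of the identity with constants used there, which
over fields is credited in~\cite{BakStep} to Golubchik--Mikhalev, Gordeev and
Nesterov--Stepanov. Lemmas~\ref{level} and~\ref{stabilizer} are versions of Lemmas~3.2
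and~5.3 of~\cite{BakStep}. Writing a root element as a short product of conjugates of a given
matrix is the theme of R.\,Preusser's work~\cite{Preusser}, which grew out of the
decomposition of unipotents~\cite{StepVav}. In that work the conjugating
matrices may depend on the entries of the given one. This is not allowed in our problem,
and in~\eqref{four} they are defined over $\mathbb F_2$.

\subsection*{Notation}
We put ${}^gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$, and $e$ is the identity matrix.
Indices run over $I=\{1,\dots,n,-n,\dots,-1\}$. When two or three of the letters
$i,j,k$ occur together, they stand for indices with distinct absolute values.

\section{Symplectic transvections}\label{transvections}

Let $e_i$, $i\in I$, be the standard basis of $A^{2n}$, and let $z_i$ denote the
coordinates of a vector~$z$. The group $\Sp(A)$ consists of the automorphisms of $A^{2n}$
that preserve the form $\form zw=\sum_{i\in I}z_iw_{-i}$. As $2=0$, this form is both symmetric
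and alternating.

For $\xi\in A$ and orthogonal vectors $u,v$ define the usual transvections
$t_u(\xi),t_{u,v}(\xi)\in\Sp(A)$ by
$$
t_u(\xi)z=z+\xi\form uz u,\qquad
t_{u,v}(\xi)z=z+\xi\form uz v+\xi\form vz u.
$$
We abbreviate $t_u=t_u(1)$ and $t_{u,v}=t_{u,v}(1)$. For $g\in\Sp(A)$ we have
\begin{equation}\label{conj}
{}^gt_u(\xi)=t_{gu}(\xi),\qquad {}^gt_{u,v}(\xi)=t_{gu,gv}(\xi).
\end{equation}
If $t$ and $t'$ are built from pairwise orthogonal vectors, then $(t-e)(t'-e)=0$,
that is, $tt'-e=(t-e)+(t'-e)$. So such transvections commute, are additive in $\xi$, and have
square~$e$. For the same reason, pairwise orthogonal $u,v,w$ and $\mu\in A$ satisfy
\begin{equation}\label{sum}
\begin{gathered}
t_{u+\mu v}(\xi)=t_u(\xi)\,t_v(\mu^2\xi)\,t_{u,v}(\mu\xi),\qquad
t_{u,v+\mu w}(\xi)=t_{u,v}(\xi)\,t_{u,w}(\mu\xi),\\
t_{u,v}(\xi)=t_{v,u}(\xi),\qquad t_{u,u}(\xi)=e.
\end{gathered}
\end{equation}
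Also, for every vector $z$,
\begin{equation}\label{small}
\form z{t_{u,v}z}=2\form uz\form vz=0.
\end{equation}

The elementary root elements are
$$
x_{ij}(\xi)=x_{ji}(\xi)=t_{e_i,e_j}(\xi),\qquad x_i(\xi)=t_{e_i}(\xi).
$$
They belong to the short root $\eps_i+\eps_j$ and the long root $2\eps_i$, where
$\eps_{-i}=-\eps_i$; in~\cite{BakStep} they are called $T_{i,-j}(\xi)$ and $T_{i,-i}(\xi)$.
Thus $\Ep(R,\Lambda)$ is generated by all $x_{ij}(\xi)$ with $\xi\in R$ and all $x_i(\lambda)$ with
$\lambda\in\Lambda$. The element $x_{ij}(\xi)$ adds $\xi e_i$ to $e_{-j}$, adds $\xi e_j$ to $e_{-i}$,
and fixes the other basis vectors. Hence \eqref{conj} and \eqref{sum} give
\begin{align}
[x_{ij}(\xi),x_{-j,k}(\zeta)]&=x_{ik}(\xi\zeta),\label{short}\\
[x_{ij}(\xi),x_{-j}(\zeta)]&=x_{i,-j}(\xi\zeta)\,x_i(\xi^2\zeta).\label{long}
\end{align}

The product $x_i(1)x_{-i}(1)x_i(1)$ is the permutation matrix exchanging $e_i$ with $e_{-i}$.
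The product $x_{i,-j}(1)x_{-i,j}(1)x_{i,-j}(1)$ exchanges $e_i$ with $e_j$ and $e_{-i}$ with $e_{-j}$.
These matrices generate a subgroup $W\le\Ep(K)$, the Weyl group. It is transitive on
indices and on ordered pairs $(i,j)$ with $j\ne\pm i$.

\section{Extraction of root elements}\label{extraction}

In this section $M$ is any subgroup of $\Sp(A)$ normalized by $\Ep(K)$. Put
$$
R_M=\{\xi\in A\mid x_{ij}(\xi)\in M\},\qquad
\Lambda_M=\{\lambda\in A\mid x_i(\lambda)\in M\}.
$$
These are additive groups, and conjugation by $W$ shows that they do not depend on the indices.

\begin{lem}\label{factors}
If $c=x_{12}(\alpha)x_{13}(\beta)x_{23}(\gamma)x_2(\delta)$ lies in $M$, then so do its four factors.
\end{lem}

\begin{proof}
The element $x_{-1,3}(1)$ sends $e_1$ to $e_1+e_3$ and fixes $e_2,e_3$.
By \eqref{conj} and \eqref{sum}, conjugation by it multiplies the first factor of $c$
by $x_{23}(\alpha)$, multiplies the second by $t_{e_3,e_3}(\beta)=e$, and fixes the last two.
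This proves the first of the equalities
$$
[x_{-1,3}(1),c]=x_{23}(\alpha),\qquad
[x_{-1,2}(1),c]=x_{23}(\beta),\qquad
[x_{-3,1}(1),c]=x_{12}(\gamma).
$$
The other two follow in the same way from $e_1\mapsto e_1+e_2$ and $e_3\mapsto e_3+e_1$.
So $\alpha,\beta,\gamma\in R_M$, and then $x_2(\delta)\in M$ as well.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{key}
If $w\in A^{2n}$ and $t_w\in M$, then $R_M$ contains all $w_i^2$ and all $w_iw_j$, $j\ne\pm i$.
\end{lem}

\begin{proof}
Put $u=w_{-3}e_1+w_{-1}e_3$ and $v=w_{-3}e_2+w_{-2}e_3$. Then
$$
x_{13}(1)w=w+u,\qquad x_{23}(1)w=w+v,\qquad x_{13}(1)x_{23}(1)w=w+u+v,
$$
so by \eqref{conj} the transvections along these three vectors lie in $M$.
Since $2=0$, the vectors $u,v,w$ are pairwise orthogonal. By \eqref{sum},
$$
t_wt_{w+u}=t_u\,t_{u,w},\qquad t_{w+v}t_{w+u+v}=t_u\,t_{u,w}\,t_{u,v}.
$$
Multiplying these equalities and expanding $t_{u,v}$, we find that $M$ contains
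\begin{equation}\label{four}
t_w\,t_{w+u}\,t_{w+v}\,t_{w+u+v}=t_{u,v}
=x_{12}(w_{-3}^2)\,x_{13}(w_{-2}w_{-3})\,x_{23}(w_{-1}w_{-3}).
\end{equation}
By Lemma~\ref{factors}, $w_{-3}^2$ and $w_{-2}w_{-3}$ belong to $R_M$.
To obtain the other indices, replace $w$ by its images under $W$.
\end{proof}

\section{The elementary subgroup and its normalizer}\label{normalizer}

From now on $H$ is a group with $\Ep(K)\le H\le\Sp(A)$, and $R=R_H$, $\Lambda=\Lambda_H$.

\begin{lem}\label{level}
The pair $(R,\Lambda)$ is a form ring, and $K\subseteq\Lambda\subseteq R$.
\end{lem}

\begin{proof}
Both $R$ and $\Lambda$ contain $K$, and $R$ is closed under products by \eqref{short}.
Let $\lambda\in\Lambda$ and $\xi\in R$. By \eqref{long},
$x_{i,-j}(\xi\lambda)x_i(\xi^2\lambda)\in H$. For $\xi=1$ the second factor is in $H$,
whence $\lambda\in R$. Therefore the first factor is in $H$ for every $\xi\in R$,
whence $\xi^2\lambda\in\Lambda$.
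\end{proof}

Write $E=\Ep(R,\Lambda)$ and $N=N_A(R,\Lambda)$. By construction $\Ep(K)\le E\le H$.

\begin{lem}\label{generation}
Let $M\le\Sp(A)$ be normalized by $E$. If $M$ contains $x_{12}(1)$, or contains
${}^gx_1(1)$ for some $g\in H$, then $E\le M$.
\end{lem}

\begin{proof}
By \eqref{short}, $R_M$ is stable under multiplication by $R$. We claim that $1\in R_M$.
Only the second case needs proof. Put $w=ge_1$ and $z=ge_{-1}$. Then $t_w={}^gx_1(1)\in M$
and $t_z={}^gx_{-1}(1)\in H$. Lemma~\ref{key}, applied to $M$ and to $H$, gives
$w_i^2\in R_M$ and $z_i^2\in R$ for all $i$. Hence
$$
1=\form wz^2=\sum_{i\in I}w_i^2z_{-i}^2\in R_M.
$$
It follows that $R\subseteq R_M$. For $\lambda\in\Lambda$ the group $M$ then contains both
$x_{i,-j}(\lambda)$ and $[x_{ij}(1),x_{-j}(\lambda)]$, so it contains $x_i(\lambda)$ by \eqref{long}.
\end{proof}

\begin{cor}\label{transporter}
If $g\in H$ and both ${}^gE$ and ${}^{g^{-1}}\!E$ are contained in $N$, then $g\in N$.
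\end{cor}

\begin{proof}
Since ${}^{g^{-1}}\!E$ normalizes $E$, the group $E$ normalizes ${}^gE$.
The latter contains ${}^gx_1(1)$, so $E\le{}^gE$ by Lemma~\ref{generation}.
Exchanging $g$ and $g^{-1}$ gives the opposite inclusion.
\end{proof}

\section{The stabilizer of a vector}\label{parabolic}

Let $U$ be the group of those elements of $\Sp(A)$ that fix $e_1$ and act trivially on
$e_1^\perp/Ae_1$. It is normal in the stabilizer of $e_1$, and it contains all $x_{1j}(\xi)$
and $x_1(\xi)$. An element of $U$ that fixes $e_{-1}$ is trivial, because it preserves the
orthogonal complement of $e_1,e_{-1}$, and this complement maps isomorphically onto $e_1^\perp/Ae_1$.

\begin{lem}\label{column}
If $g\in H$ fixes $e_1$, then $bg$ fixes $e_{-1}$ for some $b\in U\cap E$.
\end{lem}

\begin{proof}
Put $w=ge_{-1}$. Then $t_w\in H$ and $w_{-1}=\form{e_1}w=1$. By Lemma~\ref{key},
$w_j=w_{-1}w_j\in R$ for $j\ne\pm1$. On a vector $z$ with $z_{-1}=1$ the element
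$x_{1j}(w_j)$ acts by adding $w_je_j$ and a multiple of $e_1$. So the product
$a\in U\cap E$ of these elements, taken in any order, sends $w$ to a vector
$$
v=e_{-1}+\alpha e_1=x_1(\alpha)e_{-1},\qquad\alpha\in A.
$$
If $\alpha\in\Lambda$, then $b=x_1(\alpha)a$ is the required element.

To see that $\alpha\in\Lambda$, note that $t_v={}^at_w\in H$ and $x_{12}(1)v=v+e_2$.
Thus $H$ contains
$$
t_{v+e_2}\,t_v\,t_{e_2}=t_{e_2,v}={}^{x_1(\alpha)}x_{2,-1}(1).
$$
Multiplying by $x_{2,-1}(1)$ on the left and using \eqref{long}, we get
$$
[x_{2,-1}(1),x_1(\alpha)]=x_{12}(\alpha)x_2(\alpha)\in H.
$$
Now $x_2(\alpha)\in H$ by Lemma~\ref{factors}.
\end{proof}

\begin{lem}\label{stabilizer}
If $g\in H$ fixes $e_1$, then $g\in N$.
\end{lem}

\begin{proof}
Take $b$ as in Lemma~\ref{column}. In the special case $g\in U$ we get $bg=e$.
This shows that $U\cap H\le E$.

Moreover, $U\cap H$ and $x_{-1}(1)$ generate $E$. Indeed, the group they generate contains
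$x_{1j}(\xi)$ and $x_1(\lambda)$ for all $\xi\in R$, $\lambda\in\Lambda$. Conjugation by
$x_1(1)x_{-1}(1)x_1(1)$ gives $x_{-1,j}(\xi)$ and $x_{-1}(\lambda)$. The remaining generators are
$$
x_{ik}(\xi)=[x_{i1}(\xi),x_{-1,k}(1)],\qquad
x_i(\lambda)=x_{i,-1}(\lambda)\,[x_{i1}(1),x_{-1}(\lambda)],\qquad i,k\ne\pm1.
$$

Return to an arbitrary $g$ as in the statement. The element $bg\in H$ fixes $e_1$, so it
normalizes $U\cap H$. It fixes $e_{-1}$, so it commutes with $x_{-1}(1)$.
Hence $bg\in N$, and $g\in N$ because $b\in E$.
\end{proof}

\section{Proof of Theorem~1}\label{proof}

\begin{proof}[Existence]
We have to show that $H\le N$. Let first $h$ be an $H$-conjugate of $x_{12}(1)$, and let $a\in E$.
The element $f=a^{-1}ha\in H$ has the form $t_{u,v}$, so $fe_1$ is orthogonal to $e_1$ by \eqref{small}.
Therefore ${}^fx_1(1)=t_{fe_1}\in H$ fixes $e_1$, and it lies in $N$ by Lemma~\ref{stabilizer}.
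Conjugating by $a$, we obtain
$$
{}^{h}\bigl({}^ax_1(1)\bigr)\in N\qquad\text{for all }a\in E.
$$
By Lemma~\ref{generation} the elements ${}^ax_1(1)$ generate $E$, so ${}^hE\le N$.
Since $h=h^{-1}$, Corollary~\ref{transporter} gives $h\in N$.

Thus $N$ contains the normal closure $M$ of $x_{12}(1)$ in $H$. By Lemma~\ref{generation},
$E\le M$. Consequently ${}^gE\le M\le N$ for every $g\in H$, and
Corollary~\ref{transporter} gives $H\le N$.
\end{proof}

\begin{proof}[Uniqueness]
Let $(R',\Lambda')$ be another form ring with the properties in the theorem, and put
$E'=\Ep(R',\Lambda')$. From $E'\le H$ we get $R'\subseteq R$ and $\Lambda'\subseteq\Lambda$.
The group $E'$ contains $x_1(1)$ and is normalized by $E\le H$, so $E\le E'$ by
Lemma~\ref{generation}. The entries of matrices in $E'$ lie in $R'$, hence $R=R'$.

Finally, put $q(z)=\sum_{i=1}^nz_iz_{-i}$ for $z\in R^{2n}$. Then
$$
q\bigl(x_{ij}(\xi)z\bigr)=q(z),\qquad q\bigl(x_i(\lambda)z\bigr)=q(z)+\lambda z_{-i}^2,
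$$
so $E'$ preserves $q$ modulo $\Lambda'$. For $\lambda\in\Lambda$ we have $x_1(\lambda)\in E'$,
and therefore $\lambda=q\bigl(x_1(\lambda)e_{-1}\bigr)-q(e_{-1})\in\Lambda'$.
Thus $\Lambda=\Lambda'$.
\end{proof}

\end{document}
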